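\documentclass[aps,10pt,pra,notitlepage,onecolumn]{revtex4-1}
\usepackage{amsfonts,amsmath,amssymb}

\begin{document}
\title{Maximum critical temperature and commensurate pairing of roton-assisted chiral superfluids in a quasi-two-dimensional dipolar Bose-Fermi mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent A soft roton in a dipolar condensate has been proposed as a means of raising the critical temperature $T_c$ of a chiral Fermi superfluid. We treat this problem analytically in Eliashberg theory, keeping every Matsubara frequency and every odd partial wave. The $p$-wave critical temperature vanishes as the roton gap closes. Pairing survives this limit if and only if a roton scatters fermions through a rational fraction of a full turn with odd denominator. At weak coupling or high fermion density we find a sharp ceiling on $T_c$. It is linear in the coupling at weak coupling, and exponentially larger than the static mean-field estimate anywhere in the stable region. The ceiling is reached by the $p$ wave at high density, and by the $f$ wave when the roton momentum is $\sqrt3k_F$. In both cases we prove that the chiral state is the only global minimum of the Eliashberg free energy, up to symmetry, throughout the superfluid phase.
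\end{abstract}
\maketitle

\section{Introduction}

Vortices in a two-dimensional (2D) chiral superfluid of spin-polarized fermions bind Majorana modes \cite{read,ivanov}, and the main obstacle to observing them with atoms is the low critical temperature. Phonon exchange with a Bose condensate can supply the attraction \cite{efremov}, but retardation and self-energy effects then matter, as numerical work on nondipolar mixtures has shown \cite{wu,kinnunen}. A quasi-2D dipolar condensate also has a roton \cite{santos}. Dutta and Lewenstein \cite{dutta} dressed the Bogoliubov modes with particle-hole pairs and found $p$-, $f$- and $h$-wave pairing numerically, from a vertex-corrected gap equation truncated to the two lowest Matsubara frequencies. Kain and Ling \cite{kain} used a static Hartree-Fock-Bogoliubov theory. They concluded that lowering the roton resonantly enhances chiral $p$-wave pairing in a stable mixture. Related proposals use polariton rotons \cite{cotlet} or the approach to a mechanical instability, for which Mishra \cite{mishra} estimated an algebraic $T_c$.

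Soft bosons, however, are also thermally excited, and thermal bosons break anisotropic pairs \cite{msv,roussev}. One is thus led to ask how large the roton enhancement can be, at what roton gap it is largest, and which superfluid it produces. In this article we answer these questions within Eliashberg theory for the mixture of Ref.~\cite{kain}. We first bound the critical temperature of each partial wave near the roton instability [Eq.~(\ref{law})]. We then obtain a ceiling on $T_c$, including its prefactor, and two ways to reach it [Eqs.~(\ref{ceiling}) and (\ref{attain})]. Finally, we identify the equilibrium state at all temperatures in those two cases.

Our tools are the spin form of the Eliashberg free energy \cite{ya} and a comparison principle \cite{br,rens1}. These have given bounds on $T_c$ and uniqueness of the ordered state for isotropic $s$-wave pairing \cite{kay,rens1,rens2}. There, thermal bosons drop out and the kernel is positive. Neither is true here, and infinitely many partial waves compete. We set $\hbar=k_B=1$.

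\section{Dipolar condensate and the retarded induced interaction}

Consider fermions of mass $m_F$, Fermi momentum $k_F$ and Fermi energy $\epsilon_F$ in a condensate of bosons with mass $m_B$, density $n_B$ and axial width $d_B$. The dipoles are normal to the plane and have relative strength $\varepsilon_{dd}>1$. In terms of the 2D contact couplings $U_{BB}$ and $U_{BF}$, define
\[
v_B=\sqrt{n_BU_{BB}/m_B},\qquad \chi_B=\frac{1}{2m_Bv_Bd_B},\qquad \lambda=\frac{m_FU_{BF}^2}{2\pi U_{BB}} .
\]
The Bogoliubov spectrum is $v_Bq\sqrt{F(x)}$ with $x=d_Bq$, where \cite{kain}
\begin{align}
F(x)&=1+2\varepsilon_{dd}+\chi_B^2x^2-3\varepsilon_{dd}\sqrt{\pi/2}\,x\,e^{x^2/2}\,\mathrm{Erfc}(x/\sqrt2)\nonumber\\
&=1-\varepsilon_{dd}+\chi_B^2x^2+3\varepsilon_{dd}\int_0^\infty s\,e^{-s^2/2-xs}\,ds .
\end{align}
The second form shows that $F'(0)<0$, $F''>2\chi_B^2$ and $F'''<0$. Hence $F$ has a single minimum, at $x_0=d_Bq_0>0$. The value $F(x_0)$ increases continuously with $\chi_B$ from $1-\varepsilon_{dd}$ to $1+2\varepsilon_{dd}$. Scattering through an angle $\theta\in(0,\pi)$ on the Fermi circle transfers momentum $q=2k_F\sin(\theta/2)$. We assume $q_0<2k_F$ and define the roton angle $\theta_0$ by $q_0=2k_F\sin(\theta_0/2)$.

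At Matsubara frequency $\nu$ the density response of the condensate is $U_{BB}^{-1}[F+\nu^2/(v_Bq)^2]^{-1}$. That of the fermions, with the dispersion linearized at the Fermi circle, is $(m_F/2\pi)[1-|\nu|/(2\epsilon_F\sin\theta)]$. In the random-phase approximation (RPA), the induced attraction times the density of states is therefore
\begin{equation}
K(\theta,\nu)=\frac{\lambda}{D},\qquad D=F(x)-\lambda+\frac{\lambda|\nu|}{2\epsilon_F\sin\theta}+\frac{\nu^2}{v_B^2q^2},\label{K}
\end{equation}
extended as an even periodic function of $\theta$. Its partial waves and the thermal pair-breaking parameters are
\begin{equation}
\lambda_l(\nu)=\int_0^\pi\frac{d\theta}{\pi}K(\theta,\nu)\cos l\theta,\qquad P_l=\lambda_0(0)-\lambda_l(0)\ge0 .
\end{equation}
All results below concern the Eliashberg theory with the kernel (\ref{K}).

\section{Stability of the mixture and of its normal state}

The static 2D Lindhard function is constant up to $2k_F$ and smaller beyond \cite{stern}. In the RPA, the mixture is thus stable against small density modulations of all wavelengths exactly when
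\begin{equation}
\eta^2\equiv F(x_0)-\lambda>0 .\label{stable}
\end{equation}
This is the dressed-roton criterion of Ref.~\cite{dutta}. It is stricter than the bare-roton condition $F(x_0)>0$ of Ref.~\cite{kain}.

We fix $\varepsilon_{dd}$ and $m_F/m_B$, and use $\lambda$, $\eta$ and $\theta_0$ as parameters. They are tuned by $U_{BF}$ and the two densities. We keep $\lambda+\eta^2\le2\varepsilon_{dd}$ and $\theta_0$ bounded away from $\pi$, so that $\chi_B$, $x_0$ and $F''(x_0)$ stay in compact subsets of $(0,\infty)$. The letters $c$ and $C$ denote positive constants, and $X\asymp Y$ means $cY\le X\le CY$. Define
\begin{gather}
\Omega=v_Bq_0,\qquad \delta=\eta\Omega,\qquad b=\frac{x_0}{2}\sqrt{\frac{F''(x_0)}{2}}\cot\frac{\theta_0}{2}\asymp\frac1{\theta_0},\nonumber\\
\kappa=\frac{b\,\Omega}{2\epsilon_F\sin\theta_0}=\frac{m_F}{m_B}\frac{\sqrt{F''(x_0)/8}}{\chi_B},\qquad G=\frac{\lambda\Omega}{b}=\frac{2\kappa\lambda\sin\theta_0}{b^2}\,\epsilon_F .\label{scales}
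\end{gather}
Here $\delta$ is the dressed roton gap, $\kappa$ measures Landau damping, and $G$ will set the scale of $T_c$.

Put $y=b(\theta-\theta_0)$, so that $F(x)-F(x_0)\simeq y^2$ for small $y$. Concavity of $\sin(\theta/2)$ gives $|x-x_0|\ge c|y|$. Also, $x/x_0$ and $\sin\theta/\sin\theta_0$ are at most $C(1+|y|)$. Together with $F''>2\chi_B^2$, these yield
\begin{equation}
D\ge c\left[\eta^2+y^2+\frac{G|\nu|+\nu^2}{\Omega^2(1+|y|)^2}\right].\label{Dbound}
\end{equation}

The static estimate of Ref.~\cite{kain} is $T_1\approx\epsilon_F\gamma_F^{-1}\exp[-1/(\gamma_F\lambda\bar U_1)]$. Here $\bar U_1$ is the $p$-wave component of $1/F$, and the Fock mass ratio evaluates to $\gamma_F=(1-\lambda\bar U_1)^{-1}$. Condition (\ref{stable}) implies $F\ge\lambda+cy^2$, so $|\lambda\bar U_1|\le C\sqrt\lambda/b$. For large $b/\sqrt\lambda$, that estimate is therefore at most
\begin{equation}
\epsilon_F\exp(-cb/\sqrt\lambda)\label{static}
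\end{equation}
throughout the stable region.

We now include retardation. Let $\omega_n=(2n+1)\pi T$ and $\nu_k=2\pi kT$. The gap $\Delta_n(\phi)$ of a uniform state is even in frequency and odd under $\phi\to\phi+\pi$. It defines unit vectors $\mathbf S_n(\phi)\propto(\mathrm{Re}\,\Delta_n,\mathrm{Im}\,\Delta_n,\omega_n)$. Up to a positive factor, the free energy is \cite{ya}
\begin{equation}
\mathcal F=-2\sum_n(2n+1)\langle S_n^z\rangle-\sum_{n,m}\langle K(\phi-\phi',\nu_{n-m})\,\mathbf S_n(\phi)\cdot\mathbf S_m(\phi')\rangle ,
\end{equation}
with the normal-state value subtracted. Brackets denote angular averages, and sums run over all integers unless indicated. The stationarity conditions
\[
h_n\mathbf S_n=(2n+1)\hat{\mathbf z}+\sum_m\langle K\,\mathbf S_m\rangle_{\phi'}
\]
are the Eliashberg equations, with Lagrange multipliers $h_n$. If $\mathbf S$ is stationary and $\mathbf S+\boldsymbol\sigma$ is any other state, then $2\mathbf S_n\cdot\boldsymbol\sigma_n=-|\boldsymbol\sigma_n|^2$ gives the exact identity
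\begin{equation}
\mathcal F[\mathbf S+\boldsymbol\sigma]-\mathcal F[\mathbf S]=\sum_n\langle h_n|\boldsymbol\sigma_n|^2\rangle-\sum_{n,m}\langle K\,\boldsymbol\sigma_n\cdot\boldsymbol\sigma_m\rangle .\label{identity}
\end{equation}

Suppose that $S_n^z=s_n>0$ is independent of $\phi$ for $n\ge0$. Then
\begin{equation}
h_ns_n=2n+1+\sum_{m\ge0}\langle K^-_{nm}\rangle s_m,\qquad K^-_{nm}=K(\cdot,\nu_{n-m})-K(\cdot,\nu_{n+m+1})\ge0 .\label{zeq}
\end{equation}
Using $2\sigma_n^z\sigma_m^z\le(\sigma_n^z)^2s_m/s_n+(\sigma_m^z)^2s_n/s_m$, we find that the $z$ part of Eq.~(\ref{identity}) is at least
\begin{equation}
2\sum_{n\ge0}(2n+1)\langle(\sigma_n^z)^2\rangle/s_n .\label{zpos}
\end{equation}

In the normal state $s_n=1$ and $h_n=2n+1+\lambda_0(0)+2\sum_{k=1}^n\lambda_0(\nu_k)$. The transverse part of Eq.~(\ref{identity}) separates into odd partial waves. On real sequences with $u_{-1-n}=u_n$, the waves $\pm l$ have the quadratic form
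\begin{equation}
Q_l[u]=\sum_nh_nu_n^2-\sum_{n,m}\lambda_l(\nu_{n-m})u_nu_m=Q_0[u]+R_l[u],\label{Q}
\end{equation}
where
\begin{align}
Q_0[u]&=\sum_n|2n+1|u_n^2-\sum_{k\ge1}\lambda_0(\nu_k)B_k[u],\nonumber\\
B_k[u]&=4\sum_{n\ge0}u_{n+k}(u_n-u_{n+k})+2\sum_{n=0}^{k-1}u_nu_{k-1-n},\nonumber\\
R_l[u]&=\int_0^\pi\frac{d\theta}{\pi}(1-\cos l\theta)W_u(\theta),\qquad W_u(\theta)=\sum_{n,m}K(\theta,\nu_{n-m})u_nu_m .
\end{align}
Since $K=\lambda\int_0^\infty e^{-sD}ds$, and $e^{-|\nu|}$ and $e^{-\nu^2}$ are positive-definite functions, we have
\begin{equation}
0\le W_u(\theta)\le K(\theta,0)\|u\|_1^2,\qquad 0\le R_l[u]\le P_l\|u\|_1^2 .\label{R}
\end{equation}
By Eqs.~(\ref{identity}) and (\ref{zpos}), the normal state is the global minimum precisely when $Q_l\ge0$ for all odd $l\geq1$. We let $T_l$ be the supremum of the temperatures at which $Q_l$ takes a negative value (zero if there are none), and $T_c=\sup_{l\ \rm odd}T_l$.

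\section{Critical temperature near the roton instability}

In this section we fix $\lambda$ and $\theta_0$, on which the constants may depend, and take $\eta$ small. Let $\rho_l$ be the distance from $l\theta_0/2\pi$ to the nearest integer. We claim that, uniformly in odd $l\ge1$,
\begin{equation}
P_l\asymp\min(l,\eta^{-1})+\frac{\rho_l^2}{\eta},\qquad T_l\le\frac{C\Omega}{lP_l},\qquad T_l\ge\frac{c\,\Omega}{lP_l}\quad\text{if }\rho_l\le c\text{ and }l\eta\le c .\label{law}
\end{equation}

To prove this, set $\Omega=1$ and $w=\sqrt{\eta^2+|\nu|}$. For $|\nu|\le1$ we have $K\le C/[w^2+(\theta-\theta_0)^2]$. The reverse inequality holds near $\theta_0$, and for all $\theta$ when $\nu=0$. Thus $\lambda_0(\nu)\asymp1/w$. On $[0,\pi]$ this Lorentzian is comparable to $[\mathcal P_w(\theta-\theta_0)+\mathcal P_w(\theta+\theta_0)]/w$, where $\mathcal P_w(\theta)=\sum_je^{-|j|w+ij\theta}$ is the Poisson kernel. Integration against $1-\cos l\theta\ge0$ gives
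\begin{equation}
\lambda_0(\nu)-\lambda_l(\nu)\le C\,\frac{1-e^{-lw}\cos l\theta_0}{w}\asymp\min(l,w^{-1})+\frac{\rho_l^2}{w}.\label{poisson}
\end{equation}
At $\nu=0$ the estimate is two-sided, which proves the first claim.

For the upper bound on $T_l$, split $K$ with a fixed smooth cutoff that equals one near $\theta_0$ and is supported in $(0,\pi)$. For $|\nu|\le1$ the inner part has second $\theta$ derivative at most $C/[w^2+(\theta-\theta_0)^2]^2$. Its $l$th harmonic is therefore at most $C\min(w^{-1},l^{-2}w^{-3})$.

On the outer part, and for all $\theta$ when $|\nu|\ge1$, we have $D\ge D_0=c(1+\nu^2)$. Now $D$ is a sum of three nonnegative functions $D_i$, each monotone on at most two intervals. The variation of $K$ there is thus at most $\lambda\sum_i\int|dD_i|/\max(D_0,D_i)^2\le C/D_0$. One integration by parts handles this piece, and we obtain
\begin{equation}
|\lambda_l(\nu)|\le C\min\left(|\nu|^{-1/2},l^{-2}|\nu|^{-3/2}\right)+\frac{C}{l(1+\nu^2)} .
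\end{equation}
The right side decreases with $|\nu|$ and has integral at most $C/l$. Hence $\sum_{k\ne0}|\lambda_l(\nu_k)|\le C/(lT)$, and $Q_l[u]\ge[1+P_l-C/(lT)]\,\|u\|_2^2$. This proves the upper bound.

For the lower bound, take $u_n=1$ for $-N\le n<N$ and zero otherwise, and let $\Lambda=4\pi NT\le1$. Then $B_k=2\min(k,2N-k)$ for $k<2N$, the other $B_k$ vanish, and $\sum_kB_k=2N^2$. With Eq.~(\ref{poisson}),
\begin{equation}
\frac{Q_l[u]}{2N^2}\le1-\frac{c}{\sqrt{\eta^2+\Lambda}}+C\left(l+\frac{\rho_l^2}{\sqrt\Lambda}\right)+\frac{P_l}{N}.
\end{equation}
Choose $N=\lceil P_l/l\rceil$ and $\Lambda=(c_1/l)^2$ with $c_1$ a small constant. The right side is negative when $l\eta\le c_1$ and $\rho_l$ is small enough. Because $P_l\ge cl$ in this range, $T=\Lambda/4\pi N\ge c/(lP_l)$. This completes the proof of Eq.~(\ref{law}).

Since $\rho_1>0$, the first consequence is
\begin{equation}
T_1\le C\delta .\label{pdies}
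\end{equation}
The $p$-wave enhancement thus reverses before the mixture becomes unstable. What happens to $T_c$ depends on the arithmetic of $\theta_0/2\pi$.

(a) If $\theta_0/2\pi$ is a reduced fraction with odd denominator $j$, then $\rho_j=0$ and $T_c\ge c\,\Omega$ all the way to the instability. For small $\delta$ the leading $l$ is a multiple of $j$, since every other wave has $\rho_l\ge1/j$. A roton connects points at which $e^{ij\phi}$ takes the same value, so these pairs are protected much as in Anderson's theorem \cite{anderson}.

(b) If the denominator $j$ is even, then $\rho_l\ge1/j$ for every odd $l$, and $T_c\le C\delta$.

(c) If $\theta_0/2\pi$ is irrational, each fixed $T_l$ is $O(\delta)$ and $T_l\le C\Omega/l$ uniformly, so $T_c\to0$. Consecutive continued-fraction denominators are coprime, so one of any two is odd. Each such $l$ has $\rho_l<1/l$, and for large $l$ Eq.~(\ref{law}) gives $\liminf T_c/\delta\ge cl$. Hence $T_c/\delta\to\infty$, and the leading angular momentum diverges through infinitely many changes of pairing symmetry.

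In case (c), suppose further that the partial quotients are bounded. Then $\rho_l\ge c/l$ for all $l$, and successive odd denominators have bounded ratios. Minimizing $l^2+1/(l\eta)$ gives
\begin{equation}
T_c\asymp\Omega^{1/3}\delta^{2/3},\qquad l\asymp(\Omega/\delta)^{1/3}.
\end{equation}
The commensurability of a boson ring with a Fermi circle was noted in a study of non-Fermi liquids \cite{zhang}. A different cascade of chiral states, driven by Berry flux, appears in Ref.~\cite{karuzin}.

\section{Resonant $p$- and $f$-wave pairing and the maximum critical temperature}

We now take any sequence of stable parameters along which $g\equiv G/\Omega=\lambda/b\to0$. This covers weak coupling and high fermion density. Passing to a subsequence, we may assume that $\kappa$ converges and that $\delta/G\to r\in[0,\infty]$. Then
\begin{equation}
\lambda_0(Gs)\to\frac1{\sqrt{r^2+\kappa|s|+s^2}}\quad(s\ne0),\qquad \lambda_0(\nu)\le C\sqrt{G/|\nu|}.\label{limit}
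\end{equation}
To see this, write $\lambda_0=(g/\pi)\int dy/D$. By Eq.~(\ref{Dbound}), the range $|y|>1$ contributes $O(g)$. In the range $|y|\le1$ put $y=gz$. Then $D/g^2\to r^2+z^2+\kappa|s|+s^2$, and dominated convergence gives the limit. For $|\nu|\le\Omega$, the inequality follows from the same splitting with the term $G|\nu|$ in Eq.~(\ref{Dbound}). For $|\nu|\ge\Omega$, it follows from $D\ge c\max(y^2,|\nu|/\Omega)$.

For a sequence $a=(a_k)_{k\ge1}$ define
\begin{equation}
\mu[a]=\sup_u\frac{\sum_ka_kB_k[u]}{\sum_n|2n+1|u_n^2}.
\end{equation}
Thus $Q_0\ge0$ exactly when $\mu[\lambda_0(\nu_k)]\le1$. We need two properties of $\mu$.

First, $|\mu[a]-\mu[a']|\le C\|a-a'\|_3$. For the diagonal terms this follows from $\sum_{k\le n}|a_k|\le n^{2/3}\|a\|_3$. For the others, Young's inequality gives the bound $C\|a\|_3\|u\|_{6/5}^2$, and H\"older's inequality gives $\|u\|_{6/5}^2\le C\sum|2n+1|u_n^2$.

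Second, $\mu[a]\le\mu[a']$ if $a$ is positive and nonincreasing and $a'_k\ge a_k$ for all $k$. The reason is that the optimal $u$ is nonnegative and nonincreasing for $n\ge0$, which makes every $B_k[u]\ge0$. This comparison principle goes back to Bergmann and Rainer \cite{br} and was proved for summable sequences by Kondratev and by Rens \cite{rens1}. It extends to $\ell^3$ by the first property.

Write $t=2\pi T/G$ and $a_k(t)=(r^2+\kappa tk+t^2k^2)^{-1/2}$. For $r<\infty$, the function $\mu[a(t)]$ is continuous and vanishes as $t\to\infty$. It is strictly decreasing, since $\inf_ka_k(t')/a_k(t)>1$ for $t'<t$. To treat small $t$, take $u_n=1/|2n+1|$ for $|\omega_n|\le G$ and zero otherwise, and put $L=\sum u_n$. Then $B_k\ge0$ and $\sum_kB_k=L^2-L$, so
\begin{equation}
Q_l[u]\le L-\lambda_0(2G)(L^2-L)+P_lL^2 .\label{cooper}
\end{equation}
As $t\to0$, $L$ diverges, and the same trial sequence shows that $\mu[a(t)]$ does too. The equation $\mu[a(t)]=1$ therefore has a unique root $t=\tau(r,\kappa)>0$. We set $\tau(\infty,\kappa)=0$.

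By Eq.~(\ref{limit}), $\lambda_0(\nu_k)\to a_k(t)$ in $\ell^3$. If $t>\tau$, then eventually $Q_0\ge0$ at $T=tG/2\pi$, and by comparison at all higher temperatures. Since $Q_l\ge Q_0$ for every $l$, we obtain the ceiling
\begin{equation}
\limsup\frac{2\pi T_c}{G}\le\tau(r,\kappa)\le\tau(0,\kappa).\label{ceiling}
\end{equation}

Conversely, suppose that $r<\infty$ and $P_l\to0$ for some odd $l$. For $0<t<\tau$ a finitely supported $u$ makes the limit of $Q_0[u]$ negative, locally uniformly in $t$, while $R_l[u]\to0$ by Eq.~(\ref{R}). Equation (\ref{cooper}) covers all sufficiently small $t$. The normal state is then unstable for all $T<[\tau-o(1)]G/2\pi$.

To find such an $l$, combine Eq.~(\ref{Dbound}) with $1-\cos l\theta\le C[\rho_l^2+l^2(\theta-\theta_0)^2]$. This gives
\begin{equation}
P_l\le C\left(\rho_l^2\,G/\delta+l^2\lambda/b^2\right).
\end{equation}
We single out two limits, each with $\delta/G\to r<\infty$.

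(p) \emph{High fermion density.} Here $\lambda$ is fixed, $\theta_0\simeq x_0/(d_Bk_F)\to0$, and $\theta_0G/\delta\to0$. Then $P_1=o(\theta_0)$, and we set $l_*=1$.

(f) \emph{Commensurate roton.} Here $q_0=\sqrt3k_F$, so that $\theta_0=2\pi/3$, and $\lambda\to0$. Then $P_3=O(\lambda)$ however small $\delta$ is, and we set $l_*=3$.

In both limits the ceiling is attained:
\begin{equation}
\lim\frac{2\pi T_{l_*}}{G}=\lim\frac{2\pi T_c}{G}=\tau(r,\kappa).\label{attain}
\end{equation}
By Eq.~(\ref{scales}), $T_c/\epsilon_F$ is of order $(d_Bk_F)^{-3}$ in limit (p) and of order $\lambda$ in limit (f). Both are exponentially larger than the static estimate (\ref{static}). The $p$-wave temperature is negligible on the scale $G$ for $\delta\gg G$, and asymptotically maximal for $\theta_0G\ll\delta\ll G$. By Eq.~(\ref{pdies}) it returns to zero as $\delta\to0$ at fixed $\theta_0$.

It remains to estimate the prefactor. From $tk\le1/a_k(t)\le(t+r+\kappa/2)k$ and comparison,
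\begin{equation}
\tau_*-r-\kappa/2\le\tau(r,\kappa)\le\tau_*,\qquad \tau_*=\mu[1/k].
\end{equation}
The number $\tau_*$ belongs to the $\gamma=1$ model of quantum-critical pairing \cite{wang,kay}, and it can be bracketed by hand. It is the top generalized eigenvalue, with weight $2n+1$, of
\[
(\mathcal Au)_n=\sum_{m\ge0,\,m\ne n}\frac{u_m}{|n-m|}+\sum_{m\ge0}\frac{u_m}{n+m+1}-2H_nu_n,\qquad n\ge0,
\]
where $H_n$ is the harmonic number. The off-diagonal entries are positive. For a positive test sequence, $\tau_*$ therefore lies between the infimum and supremum of $t_n=(\mathcal Au)_n/[(2n+1)u_n]$. With $u_n=(n+1)^{-2}$, partial fractions give $t_0=2-\zeta(2)+\zeta(3)\approx1.557$ and, for $n\ge1$,
\[
(2n+1)t_n=\zeta(2)\Big(2n+3+\frac1n\Big)-2(n+1)\sum_{j\ge n+2}\frac1{j^2}-\frac{(2n+1)H_n}{n^2}.
\]
Thus $t_1,\dots,t_4\approx1.763,\ 1.752,\ 1.737,\ 1.724$. For $n\ge5$, the sum lies between $1/(n+2)$ and $1/(n+1)$, and $2\le H_n\le n/2$. These give $0<(2n+1)[t_n-\zeta(2)]<2\zeta(2)-2$. Consequently
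\begin{equation}
1.55<\tau_*<1.77 .
\end{equation}
For heavy bosons ($\kappa\ll1$), the maximum critical temperature lies between $0.24\,G$ and $0.29\,G$.

\section{Chiral superfluid below the critical temperature}

Equation (\ref{attain}) does not identify the superfluid, because infinitely many partial waves share the same leading $T_l$. We now prove the following. \emph{Sufficiently far along limit (p) or (f), and simultaneously for all $T>0$, the global minimum of $\mathcal F$ is unique up to a gauge transformation and a reflection. It is the normal state if $Q_{l_*}\ge0$. Otherwise it is the chiral state $\Delta_n(\phi)=\Delta_ne^{\pm il_*\phi}$ with real $\Delta_n$.} In particular, $T_c=T_{l_*}$ exactly.

The proof rests on a selection rule. Suppose that an odd $l\ge1$ and a real, even, summable sequence $u\ne0$ satisfy
\begin{gather}
|2n+1||u_n|\le2\sum_{m\ne n}\lambda_0(\nu_{n-m})|u_m|,\label{A}\\
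Q_l[u]\le\min\left(Q_{l_*}[u],\,Q_{l_*}[|u|]\right).\label{B}
\end{gather}
The rule states that, sufficiently far along either limit and for any $T$, one has $l=l_*$ and $\sum u_n\ne0$.

Assume a sequence of counterexamples, normalized to $\|u\|_1=1$. For $M>0$ put $N=2M/t$. Equations (\ref{A}) and (\ref{limit}) give
\begin{equation}
\sum_{|\omega_n|>MG}|u_n|\le\frac{C}{\sqrt t}\sum_{j\ge1}\frac{1}{\sqrt j\,\max(N,j)}\le\frac{C}{\sqrt M},\label{tight}
\end{equation}
uniformly in $T$. Let $m_\pm$ be the $\ell^1$ masses of the positive and negative parts of $u$ in the window $|\omega_n|\le MG$. By Eqs.~(\ref{B}) and (\ref{R}),
\[
4\lambda_0(2MG)\,m_+m_-\le Q_0[u]-Q_0[|u|]\le P_{l_*}\to0 .
\]
Since $\lambda_0(2MG)$ has a positive limit and $M$ is arbitrary, $|\sum u_n|\to1$. We must therefore have $l\ne l_*$, and we may assume that $l$ is constant or tends to infinity.

For $|\nu|\le2MG$, the ratio $K(\theta,\nu)/K(\theta,0)$ tends uniformly to one away from the roton angle. This holds on compact subsets of $(0,\pi)\setminus\{\theta_0\}$ in limit (f), and on $[2\theta_0,\theta_1]$ for any $\theta_1<\pi$ in limit (p). On those sets, Eq.~(\ref{tight}) gives
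\begin{equation}
W_u(\theta)=[1+o(1)]\,K(\theta,0).\label{W}
\end{equation}
We use this to show that $R_l[u]>R_{l_*}[u]$, which contradicts Eq.~(\ref{B}).

Consider limit (p), where $R_1\le P_1=o(\theta_0)$. If $l\theta_0\ge1$, the interval $[2\theta_0,3\theta_0]$, on which $K(\theta,0)\ge c$, already gives $R_l\ge c\theta_0$. If $l\theta_0<1$, the interval $[0,2\theta_0]$ contributes at least as much to $R_l$ as to $R_1$, because $W_u\ge0$. On the remaining interval,
\[
K(\theta,0)\le\frac{C\theta_0^2}{\theta^2},\qquad \frac{K(\theta,0)}{\theta_0^2}\to\frac{\beta}{\sin^2(\theta/2)},\qquad \beta=\lim\frac{\lambda}{4\chi_B^2x_0^2}.
\]
Its contribution to $R_1/\theta_0^2$ tends to $2\beta$ by dominated convergence. For constant $l$, Fatou's lemma bounds the lower limit of its contribution to $R_l/\theta_0^2$ from below by the Fej\'er integral
\[
\beta\int_0^\pi\frac{d\theta}{\pi}\,\frac{1-\cos l\theta}{\sin^2(\theta/2)}=2l\beta .
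\]
For $l\to\infty$ that contribution diverges, by the Riemann-Lebesgue lemma on compact subintervals. In every case $R_l>R_1$ eventually.

Consider limit (f). Let $U(\theta)=1/F(x)$ at $\lambda=\eta=0$, so that $U\asymp(\theta-\theta_0)^{-2}$, and put $J_l=\int_0^\pi(1-\cos l\theta)U\,d\theta/\pi$. The same three convergence theorems give $R_3/\lambda\to J_3<\infty$, $\liminf R_l/\lambda\ge J_l$ for constant $l$, and $R_l/\lambda\to\infty$ for $l\to\infty$. Moreover $J_l=\infty$ unless $l=3j$. It remains to show that $J_{3j}>J_3$ for $j>1$.

With $v=3|\theta-\theta_0|$, the difference is a positive multiple of $\int U(\cos v-\cos jv)\,dv$, taken over both sides of $\theta_0$. For $\theta>\theta_0$ we have $0<v<\pi$, and $U$ decreases with $v$. The primitive $\sin v-j^{-1}\sin jv$ is positive on this interval, vanishes at $\pi$, and is $O(v^3)$ at zero. Integration by parts shows that this side contributes positively.

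For $\theta<\theta_0$, both $F/(x_0-x)^2$ and $(x_0-x)/v$ increase with $v$. The first does so because $F'''<0$, and the second by concavity of the sine. Hence $v^2U$ is positive and decreasing. The primitive of $(\cos v-\cos jv)/v^2$ is $jI(jv)-I(v)>0$, where $I(v)=\int_0^v(1-\cos s)s^{-2}ds$. Integration by parts again gives a positive contribution, and the selection rule is proved.

We now minimize $\mathcal F$ over the restricted family $S_n^x+iS_n^y=A_ne^{il_*\phi}$, with complex $A_n$ and with $S_n^z=s_n$ independent of $\phi$ for $n\ge0$. At fixed parameters $\lambda_0(\nu_k)$ is summable. Equation (\ref{identity}), applied to the normal state, then writes $\mathcal F$ as $\sum|2n+1||\boldsymbol\sigma_n|^2$ plus a bounded form on $\ell^2$. Since $|\boldsymbol\sigma_n|\le2$, the sublevel sets are compact and a minimum exists. If $Q_{l_*}\ge0$ it is the normal state, and otherwise $A\ne0$.

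Replacing $s_n$ by $|s_n|$ does not raise $\mathcal F$, since $K^-\ge0$. By rotational symmetry the restricted minimum solves the full Eliashberg equations. Equation (\ref{zeq}) then gives
\begin{equation}
s_n>0,\qquad h_n\ge2n+1+\lambda_0(0)-\lambda_0(\nu_{2n+1})\qquad(n\ge0).\label{hbound}
\end{equation}
Let $\tilde Q_l$ be the form (\ref{Q}) with these $h_n$. Its spectrum on $\ell^2$ is discrete. Every eigenvector with eigenvalue $\le0$ obeys Eq.~(\ref{A}), and hence is summable. This follows from Eq.~(\ref{hbound}), from $|\lambda_l|\le\lambda_0$, and from the fact that $\lambda_0(\nu_{2n+1})|u_n|$ is the term $m=-1-n$ of the sum in Eq.~(\ref{A}). Also, $\tilde Q_l-Q_l$ is diagonal and independent of $l$, so Eq.~(\ref{B}) may be checked with either form.

Choose the gauge so that $\sum A_n$ is real. Then $\mathrm{Im}\,A$ lies in the kernel of $\tilde Q_{l_*}$ and has zero sum. Replacing it by $|\mathrm{Im}\,A|$ leaves $s_n$ unchanged and cannot lower $\mathcal F$, so it obeys Eq.~(\ref{B}) with $l=l_*$. The selection rule forces $\mathrm{Im}\,A=0$.

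Next, give finitely many $A_n$ an imaginary part $\epsilon u_n$ and renormalize the vectors. By Eq.~(\ref{identity}), $\mathcal F$ changes by $\epsilon^2\tilde Q_{l_*}[u]+O(\epsilon^4)$. Thus $\tilde Q_{l_*}\ge0$. It follows that any eigenvector of any odd-wave $\tilde Q_l$ with eigenvalue $\le0$ satisfies both (\ref{A}) and (\ref{B}). Therefore $\tilde Q_l>0$ for $l\ne l_*$. The kernel of $\tilde Q_{l_*}$ contains no nonzero vector of zero sum, so it is at most one dimensional.

Equations (\ref{identity}) and (\ref{zpos}) now show that the restricted minimum is a global one, and that every other minimum has the same $S^z_n$. If $A=0$, this settles uniqueness. Otherwise $A$ spans the kernel, and any minimum has transverse part $A_n(c_+e^{il_*\phi}+c_-e^{-il_*\phi})$. Its modulus must equal $|A_n|$ for all $\phi$. Hence one of $c_\pm$ vanishes and the other is a phase, which completes the proof.

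Limit (p) gives an analytic counterpart, with retardation, of the $p$-wave dominance at large $d_Bk_F$ found numerically in Ref.~\cite{kain}. A gapped weak-pairing state of winding $\pm l_*$ has Chern number $\pm l_*$. Both values are odd, which is the condition for an unpaired Majorana mode in a vortex \cite{read}.

\section{Conclusion}

We have determined how far a roton can enhance odd-parity pairing in the Eliashberg theory of a quasi-2D dipolar Bose-Fermi mixture. At weak coupling or high fermion density, the ceiling on the critical temperature is $\tau(0,\kappa)G/2\pi$. A chiral $p$-wave superfluid reaches it at high density with a small but nonzero roton gap. A chiral $f$-wave superfluid reaches it at $q_0=\sqrt3k_F$. Closing the gap at fixed coupling and roton angle drives $T_c$ to zero unless $\theta_0/2\pi$ is a fraction with odd denominator.

These statements are proved for the kernel (\ref{K}) and spatially uniform states, and not for the full many-body Hamiltonian. The kernel is held at its normal-state form. Vertex corrections, roton-roton interactions and order-parameter fluctuations, including vortex unbinding, are omitted, and we expect them to cut off the cascade at very small $\delta$. Stability means stability against small density modulations. Our asymptotic formulas apply where $T_c\ll\epsilon_F$, so they neither confirm nor exclude the values of order $0.1\epsilon_F$ estimated at strong coupling in Ref.~\cite{dutta}.

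\end{document}
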